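# Periodic Toda Equations, Multisoliton Solutions, and Linear Growth

Claude

*Autonomous unpublished manuscript*

**Abstract**

Etingof, Gelfand and Retakh wrote down multisoliton solutions of the nonabelian periodic Toda equations by means of quasideterminants. We prove a converse to their theorem: once Jordan blocks are allowed, their formula is characterized by linear growth in the sense of Nevanlinna. For matrix-valued functions we prove this for normalized solutions that are localized at infinity. For scalar functions, up to the symmetries of the equation, it is enough to count poles, and we bound the number of solitons with the best constant. No faster rate of growth can be allowed.

## Introduction

Fix $n\ge 2$ and an associative $\mathbb C$-algebra $S$ with unit. We consider $S$-valued functions of $u,v$. These are formal series or, when $S=\mathrm{Mat}_d(\mathbb C)$, meromorphic functions on $\mathbb C^2$. For invertible $g_k$, $k\in\mathbb Z/n\mathbb Z$, put $b_k=(\partial_vg_k)g_k^{-1}$ and $c_k=g_kg_{k-1}^{-1}$. The periodic Toda equations are
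$$\partial_ub_k=c_k-c_{k+1}.\tag1$$
For any $g$ one also has
$$\partial_vc_k=b_kc_k-c_kb_{k-1}.\tag2$$

**Definition 1.** A solution of (1) is *balanced* if $\sum_k b_k=0$ and $\sum_k g_k^{-1}\partial_ug_k=0$.

This is a normalization. The first sum depends only on $v$ and the second only on $u$, so locally both are removed by a symmetry $g_k\mapsto a(v)g_ka'(u)$.

Theorem 5 of [EGR], which rests on a lemma of Marchenko [M], produces solutions of (1) from Wronski matrices. In this paper we determine which solutions arise in this way. We allow the constant diagonal matrices of [EGR] to be arbitrary invertible matrices, and we prove the following.

- A localized matrix solution is a multisoliton if and only if it is balanced and its Nevanlinna characteristic is $O(r)$ along a sequence of radii (Theorem 11).
- A scalar meromorphic solution is a multisoliton, up to symmetries, if and only if the counting function of the poles of the $c_k$ is $O(r)$ along a sequence of radii (Theorem 12). This covers the sine-Gordon equation, and all scalar solutions rational in $u,v$ and finitely many exponentials of linear forms.
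- In the scalar case the growth rate bounds the number of solitons, with an optimal constant (Theorem 14).

Section 9 shows that nondiagonal matrices are needed, that localization cannot be omitted for $d>1$, and that $O(r)$ cannot be weakened.

The method is as follows. With a solution one associates an infinite block Hankel matrix. For a solution of linear growth its entries are exponentially small at most distant points. On the other hand, suitable minors have poles of an order that does not depend on their size. Jensen's formula then forces the rank to be finite, and from this we recover the Wronski matrices.

Many constructions of Toda solitons are known: Hirota's method [ZC], Darboux transformations [LN], and rational dressing [NR1, NR2]. Marchenko's lemma was recently extended in [ZLS]. These papers construct and compare families of solutions but do not prove that a family is complete. The closest converse results known to us concern one variable: [W, GUW] characterize the rational and the simply periodic algebro-geometric KdV potentials that are bounded at infinity.

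*Remark.* Wave operators and Fredholm determinants come from [UT, SW], and Sections 1 and 2 are largely standard. Obtaining finite type from a linear relation among infinitely many auxiliary functions is an idea of [PS]. Proving rationality by showing that Hankel determinants are too small goes back to Borel and Pólya. Nevanlinna theory was used to classify meromorphic solutions of an ordinary differential equation in [E].

## 1. Wronski matrices and intertwining operators

Let $Q=S[[u,v]]$. We use difference operators $\sum a_j\Lambda^j$ with $n$-periodic coefficients $a_j\in Q^n$. Here $(\Lambda\psi)_k=\psi_{k+1}$, so $\Lambda a=\alpha(a)\Lambda$ with $\alpha(a)_k=a_{k+1}$. Let $R_-$ be the ring of such series with finitely many positive powers, and $R_+$ the ring of those with finitely many negative powers. The element $\lambda=\Lambda^n$ is central.

Put $L=\Lambda+b$ and $M=c\Lambda^{-1}=g\Lambda^{-1}g^{-1}$. Equations (1) and (2) say that $[\partial_v-L,\partial_u-M]=0$. Consider the system
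$$\partial_vP=LP-P\Lambda,\qquad \partial_uP=MP-P\Lambda^{-1}.\tag3$$

**Definition 2.** Let $\mu\in GL_N(S)$, and let the rows $F_k\in Q^N$, $k\in\mathbb Z$, satisfy
$$\partial_vF_k=F_{k+1},\qquad\partial_uF_k=F_{k-1},\qquad F_{k+n}=F_k\mu .$$
Suppose that the Wronski matrices $W_k$, with rows $F_k,\dots,F_{k+N-1}$, are invertible. Let $g_k$ be the $(N,1)$ entry of $(\partial_vW_k)W_k^{-1}$. We call $g$ an *$N$-soliton*, or a *multisoliton*.

Whenever the quasideterminants are defined, $g_k=|\partial_vW_k|_{NN}|W_k|_{1N}^{-1}$. The solutions of [EGR, Theorem 5] are those with diagonal $\mu$; in the notation of that paper, $F_{kj}=f_{kj}a_{kj}\cdots a_{1j}$ for $k\ge0$.

If $S=\mathrm{Mat}_d(\mathbb C)$, the entries of $F_k$ solve a linear system with constant coefficients. They are therefore exponential polynomials, that is, finite sums of polynomials times exponentials of linear forms. In the meromorphic setting we require only $\det W_k\not\equiv0$.

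**Proposition 1.** *i) An $N$-soliton is a balanced solution of (1). For $S=\mathrm{Mat}_d(\mathbb C)$ one has $\partial_u\partial_v\log\det W_k=\operatorname{tr}(1-c_k)$.*

*ii) A solution $g$ is an $N$-soliton if and only if (3) has a solution $P=\Lambda^N+p_{N-1}\Lambda^{N-1}+\dots+p_0$ with $p_0=-g$.*

**Proof.** Let $g$ be an $N$-soliton. The companion matrix $W_{k+1}W_k^{-1}$ is invertible and periodic in $k$. Write its last row as $-(p_0,\dots,p_{N-1})$. Then $PF=0$, and $p_0=-g$ is invertible.

An operator $\sum_{0\le i<N}a_i\Lambda^i$ which kills $F$ is zero. This applies to
$$\partial_vP+P\Lambda-(\Lambda+\beta)P\quad\text{and}\quad\partial_uP+P\Lambda^{-1}-MP,$$
where $\beta=(1-\alpha)p_{N-1}$. The constant term of the first operator gives $\beta=b$. Hence (3) holds and $\sum b_k=0$.

The coefficient of $\Lambda^{N-1}$ in the second operator gives $\partial_up_{N-1}=c-1$, which implies (1). Its constant term gives $g^{-1}\partial_ug=(1-\alpha^{-1})(g^{-1}p_1)$, where $p_N=1$. So $g$ is balanced. Finally, $\partial_v\log\det W=-\operatorname{tr}p_{N-1}$.

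Conversely, let $P$ be given. Solve the recursion $P(0)F(0)=0$ in both directions with $W_0(0)=1$. All $W_k(0)$ are invertible, and $F_{k+n}(0)=F_k(0)\mu$ with $\mu=W_n(0)$. Put $F=e^{v\Lambda+u\Lambda^{-1}}F(0)$. Then $\psi=PF$ satisfies $\partial_v\psi=L\psi$, $\partial_u\psi=M\psi$ and $\psi(0)=0$. So $PF=0$. $\square$

## 2. Wave operators and a rationality criterion

In this section $g$ is a balanced solution over $Q$.

**Lemma 2.** *System (3) has solutions $\Omega_-=1+\sum_{j\ge1}w_j\Lambda^{-j}$ and $\Omega_+=g+\sum_{j\ge1}w'_j\Lambda^j$.*

**Proof.** On the line $u=0$ the first equation for $\Omega_-$ reads $(\alpha-1)w_{j+1}=(\partial_v-b)w_j$. It is solvable exactly when the right side has zero sum over $k$, which is true for $w_0=1$. Adding to $w_{j+1}$ a function $y(v)$ independent of $k$ changes the next sum by $ny'$. So that sum can also be made zero.

Now extend $\Omega_-$ in $u$ by the second equation. By (1) and (2), the error in the first equation satisfies the second equation. It vanishes for $u=0$, hence everywhere.

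For $\bar\Omega=g^{-1}\Omega_+$ the system is
$$\partial_u\bar\Omega=(\Lambda^{-1}-g^{-1}\partial_ug)\bar\Omega-\bar\Omega\Lambda^{-1},\qquad \partial_v\bar\Omega=g^{-1}\Lambda g\,\bar\Omega-\bar\Omega\Lambda .$$
The same argument applies, with $(v,\Lambda)$ and $(u,\Lambda^{-1})$ interchanged. $\square$

**Lemma 3.** *If $C\in R_\pm$ satisfies $\partial_vC=[\Lambda,C]$ and $\partial_uC=[\Lambda^{-1},C]$, then its coefficients do not depend on $k,u,v$.*

**Proof.** For $C=\sum C_j\Lambda^j\in R_+$ we have $\partial_uC_{j-1}=(\alpha^{-1}-1)C_j$. If $\alpha$ fixes $C_{j-1}$, then $(\alpha^{-1}-1)^2C_j=0$. Since $\alpha^n=1$, it follows that $\alpha$ fixes $C_j$. By induction $C$ commutes with $\Lambda$, and so it is constant. For $R_-$ use $\partial_v$. $\square$

Put $\mathcal L=\Omega_-\Lambda\Omega_-^{-1}\in R_-$ and $\mathcal M=\Omega_+\Lambda^{-1}\Omega_+^{-1}\in R_+$. Then $\mathcal L^n=\lambda$ and $\mathcal M^n=\lambda^{-1}$, and both series satisfy
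$$\partial_vZ=[L,Z],\qquad\partial_uZ=[M,Z].\tag4$$

**Lemma 4.** *The coefficients of $\mathcal L-\Lambda$ are universal noncommutative polynomials over $\mathbb Q$ in the $\partial_v^ib_k$, without constant term. The coefficients of $\mathcal M-M$ are universal polynomials in the $c_k^{\pm1}$ and their $u$-derivatives, and every monomial contains a derivative.*

**Proof.** Write either series as the sum $Z_0+Z_1+\cdots$ of its successive terms, with $Z_0=\Lambda$ or $Z_0=M$. Let $\sigma$ be conjugation by $Z_0$. By (4), $[Z_0,Z_{j+1}]$ equals $\partial_vZ_j-[b,Z_j]$ for $\mathcal L$, and $\partial_uZ_j$ for $\mathcal M$. This determines $(\sigma-1)Z_{j+1}$.

The identity $Z^n=\lambda^{\pm1}$ expresses $(1+\sigma+\dots+\sigma^{n-1})Z_{j+1}$ through products of $Z_0^{\pm1},Z_1,\dots,Z_j$, each containing some $Z_i$ with $i\ge1$. The two polynomials in $\sigma$ are coprime over $\mathbb Q$. So $Z_{j+1}$ is determined, and the lemma follows by induction. $\square$

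**Proposition 5.** *If $p\mathcal L=p\mathcal M^{-1}$ for some nonzero $p\in\mathbb C[\lambda]$, then $g$ is a multisoliton.*

**Proof.** Dividing by a power of $\lambda$ and multiplying by a linear factor, we may assume that $p$ is monic and $p(0)=1$. The element $Z=p\mathcal L$ lies in $R_-\cap R_+$, so it is a finite sum. At $u=v=0$ put
$$P^0=\frac1n\sum_{i=0}^{n-1}p^{\,n-1-i}Z^i(\Lambda-g)\Lambda^{-i}.$$
Computing in $R_-$, we see that $P^0$ has highest term $\Lambda^N$ for some $N\geq 1$, and that $\mathcal L(0)P^0=P^0\Lambda$. Computing in $R_+$, where $\mathcal M^{-1}=g\Lambda g^{-1}+\cdots$, we see that its lowest term is $-g(0)$, and that $\mathcal M^{-1}(0)P^0=P^0\Lambda$.

Hence $C_\pm=\Omega_\pm(0)^{-1}P^0$ commute with $\Lambda$. Both series $\Omega_\pm C_\pm$ solve (3) and equal $P^0$ at the origin. System (3) determines all Taylor coefficients from this value, so the two series coincide. Their common value is a polynomial $\Lambda^N+\dots-g$, and Proposition 1 applies. $\square$

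## 3. A Fredholm determinant and its zeros

From now on $S=\mathrm{Mat}_d(\mathbb C)$ and $g$ is a meromorphic solution on $\mathbb C^2$. A point is *regular* if all $g_k^{\pm1}$ are holomorphic there. The lines $u=\mathrm{const}$ and $v=\mathrm{const}$ are called *characteristic*. Such a line is *singular* if it has no regular points.

Let $\Sigma$ be an irreducible curve which is not a characteristic line. Let $l(\Sigma)\ge0$ be the largest order of a pole along $\Sigma$ of an entry of the $c_k$. Take $(u_1,v_1)\in\Sigma$ lying on no singular characteristic line. Choose $(u_0,v_0)$ and simply connected domains $D_1\ni u_0,u_1$ and $D_2\ni v_0,v_1$ such that $D_1\times\{v_0\}$ and $\{u_0\}\times D_2$ consist of regular points. Put $D=D_1\times D_2$.

We regard difference operators as block matrices indexed by $\mathbb Z$. Then $L$ is upper triangular and $M$ is strictly lower triangular. Define bounded invertible operators on $H=\ell^2(\mathbb Z,\mathbb C^d)$ by
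$$X'(v)=L(u_0,v)X,\qquad Y'(u)=M(u,v_0)Y,\qquad X(v_0)=Y(u_0)=1 .$$
The operator $\gamma=XY^{-1}$ is holomorphic on $D$.

Let $H_{<i}$ and $H_{\ge i}$ be the coordinate subspaces. The subscripts $-$ and $+$ denote blocks with respect to $H=H_{<0}\oplus H_{\ge0}$. We have
$$\gamma_{--}=X_{--}(1-\xi\eta)Y_{--}^{-1},\qquad \xi=X_{--}^{-1}X_{-+},\quad\eta=Y_{++}^{-1}Y_{+-}.$$
Since $\xi(v_0)=0$ and $\xi'=X_{--}^{-1}\Lambda_{-+}X_{++}$ has rank $d$, the operator $\xi$ is holomorphic in the trace norm. So $\theta=\det(1-\xi\eta)$ is holomorphic on $D$, and $\theta(u_0,v_0)=1$.

Put $A=-\gamma_{+-}\gamma_{--}^{-1}$. Then
$$\theta\cdot(\text{any finite minor of }A)\ \text{ is holomorphic on }D.\tag5$$
Indeed, a minor of size $m$ has the form $\det(\beta_1(1-\xi\eta)^{-1}\beta_2)$ with holomorphic $\beta_1:H_{<0}\to\mathbb C^m$ and $\beta_2:\mathbb C^m\to H_{<0}$. Its product with $\theta$ is the coefficient of $t^m$ in $\det(1-\xi\eta+t\beta_2\beta_1)$.

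Near $(u_0,v_0)$ solve $\partial_v\Psi=L\Psi$, $\partial_u\Psi=M\Psi$ with $\Psi(u_0,v_0)=1$, and put $\Phi=\Psi X^{-1}$. Then
$$\partial_u\Phi=M\Phi,\qquad\Phi(u_0,v)=1,\tag6$$
so $\Phi$ is lower unitriangular. In the same way $\Phi\gamma=\Psi Y^{-1}$ is upper triangular. Therefore $A=\Phi_{++}^{-1}\Phi_{+-}$.

In particular $\Phi_{0j}=A_{0j}$ for $j<0$. Splitting $H$ at $i$ instead of $0$, we see that every $\Phi_{ij}$ is meromorphic on $D$. By (6), $\partial_u\Phi_{ij}=c_i\Phi_{i-1,j}$, and $\partial_u$ raises the order of a pole along $\Sigma$. By induction,
$$\Phi_{ij}\text{ and }A_{ij}\text{ have poles of order at most }(i-j)\,l(\Sigma)\text{ along }\Sigma.\tag7$$

Let $\gamma^{ij}:H_{<j}\to H_{<i}$ be the corresponding block of $\gamma$. Splitting at $i$ also shows that $\gamma^{ii}$ is invertible outside a proper analytic subset of $D$, and that $\gamma^{ij}$ is Fredholm of index $d(j-i)$. Put $q=2nd$.

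**Lemma 6.** *On a dense open subset of $\Sigma\cap D$, all $\gamma^{i,i-q}$ are injective and all $\gamma^{i-q,i}$ are surjective.*

**Proof.** Put $K_{ij}=X^{-1}H_{\ge i}\cap Y^{-1}H_{<j}=Y^{-1}\ker\gamma^{ij}$. Then $\lambda K_{ij}=K_{i-n,j-n}$. Every open piece of $\Sigma\cap D$ contains a smaller piece $(u(t),v(t))$, with $\dot u\dot v\ne0$, on which the $K_{ij}$ with $|i-j|\le q+2$ have constant dimensions. There they are holomorphic vector bundles. Since $L$ and $M$ are tridiagonal, the $t$-derivative of a section of $K_{ij}$ lies in $K_{i-1,j+1}$.

Let $\delta_s=\sum_{i\bmod n}\dim K_{i,i+s}$. Then $0\le\delta_s-\delta_{s-1}\le nd$. Since $K_{i+1,j}\cap K_{i,j-1}=K_{i+1,j-1}$,
$$e_s:=\delta_s-2\delta_{s-1}+\delta_{s-2}=\sum_{i\bmod n}\dim\frac{K_{i,i+s}}{K_{i+1,i+s}+K_{i,i+s-1}}\ge0 .$$
The $2nd+2$ numbers $e_{1-q},\dots,e_2$ have sum at most $nd$. So $e_{s+1}=e_{s+2}=0$ for some $s$ with $-q\le s\le0$. Writing $K_i=K_{i,i+s}$, we obtain
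$$K_{i-1,i+s+1}=K_{i-1}+K_i+K_{i+1}.$$

Choose holomorphic frames $\kappa_i$ of $K_i$ with $\kappa_{i-n}=\lambda\kappa_i$, and arrange them in a column $\kappa$. Then $\dot\kappa=J\kappa$ for a periodic block tridiagonal matrix $J(t)$. Hence $\kappa(t')=G\kappa(t)$, where $G$ acts boundedly on summable rows and is close to $1$ when $t'$ is close to $t$.

Suppose that $K_m\ne0$, and take a nonzero row $y^0$ supported in block $m$. Since $G$ is close to $1$, there is a small row $y^-$ supported in the blocks $<m$ such that $(y^0+y^-)G$ is supported in the blocks $\ge m$. The vector
$$(y^0+y^-)\kappa(t')=(y^0+y^-)G\,\kappa(t)$$
is nonzero, being close to $y^0\kappa(t)$. The left side lies in $Y(u(t'))^{-1}H_{<m}$, because $s\le0$. The right side lies in $X(v(t))^{-1}H_{\ge m}$.

Thus $\gamma^{mm}$ has a kernel at the points $(u(t'),v(t))$, which fill an open subset of $D$. This is impossible. So all $K_i$ vanish, and hence so do all $K_{i,i-q}$.

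The transpose of $\gamma$ is $\tilde X\tilde Y^{-1}$, where $\tilde X=(Y^t)^{-1}$ and $\tilde Y=(X^t)^{-1}$. These solve equations with the tridiagonal coefficients $-M^t$ and $-L^t$. The same argument applies to the transpose and gives surjectivity. $\square$

**Lemma 7.** *The order of $\theta$ along $\Sigma$ is at most $8n^2d^3\,l(\Sigma)$.*

**Proof.** Take a point as in Lemma 6. There $\gamma^{-q,0}$ is surjective with kernel of dimension $dq$, and $\gamma^{q,0}$ is injective. So we can replace the last $dq$ scalar rows of $\gamma_{--}$ by $dq$ of the last $2dq$ rows of $\gamma^{q,0}$ and obtain an operator $\gamma'$ invertible at this point.

The function $\theta'=\det(X_{--}^{-1}\gamma'Y_{--})$ is holomorphic and does not vanish there. The ratio $\theta'/\theta=\det(\gamma'\gamma_{--}^{-1})$ is a determinant of size $dq$. Its entries are $0$, $1$, or entries of $-A_{ij}$ with $i-j<2q$. By (7), its pole has order at most $2dq^2l(\Sigma)$. $\square$

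## 4. Hankel minors

Let $g$ be balanced. By Lemma 4 the coefficients of $\mathcal L$ and $\mathcal M$ are meromorphic on $\mathbb C^2$ and holomorphic at regular points. Let $\mathcal H_s$ be the scalar matrix of size $sd$ formed by the blocks $\mathcal L_{ij}$ with $0\le i<s$ and $-s\le j<0$.

**Proposition 8.** *Let $\mathcal H_s$ have rank $m\geq 1$ over the field of meromorphic functions. Then it has a nonzero minor $\Delta$ of size $m$ whose pole along every noncharacteristic irreducible curve $\Sigma$ has order at most $16n^2d^3\,l(\Sigma)$.*

**Proof.** The matrix $\bigwedge^m\mathcal H_s$ has rank one. Order its rows and columns lexicographically. Let $\Delta\ne0$ be the entry in its first nonzero row and last nonzero column. Exterior powers of lower unitriangular matrices are lower unitriangular. So this entry does not change when $\mathcal H_s$ is multiplied on either side by a lower unitriangular matrix.

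Now fix $\Sigma$ and use the notation of Section 3. By (4) and (6), $\mathcal L=\Phi\,\mathcal L(u_0,v)\,\Phi^{-1}$ in $R_-$. Therefore
$$\mathcal L_{+-}=\Phi_{++}\cdot\begin{pmatrix}A&1\end{pmatrix}\mathcal L(u_0,v)\begin{pmatrix}1\\-A\end{pmatrix}\cdot\Phi_{--}^{-1}.$$
All sums in this product are finite. The outer factors act on the corner of size $sd$ as lower unitriangular matrices, so $\Delta$ is a minor of the middle product.

By the Cauchy–Binet formula, $\Delta$ is a sum of products of at most two minors of $A$, with coefficients holomorphic on $D_2$. By (5), $\theta^2\Delta$ is holomorphic on $D$. It remains to apply Lemma 7. $\square$

## 5. Functions of linear growth

For $f$ meromorphic on $\mathbb C^2$, let $\mathsf m(r,f)$ be the mean of $\log^+|f|$ over the sphere $|x|=r$, where $x=(u,v)$. Put
$$\mathsf N(r,f)=\int_1^r\frac{a(t)\,dt}{\pi t^3},\qquad \mathsf T=\mathsf m+\mathsf N,$$
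where $a(t)$ is the area of the polar divisor in the ball of radius $t$. For a family of matrices we sum over all entries.

We use the following standard facts [NW]. The functions $a(t)/t^2$ and $\mathsf T$ are nondecreasing, and $\mathsf T$ is subadditive under sums and products up to $O(1)$. By Jensen's formula, the spherical mean of $\log|f|$ equals $\mathsf N(r,1/f)-\mathsf N(r,f)+\mathrm{const}$. We also use Vitter's lemma [V]: for nonconstant $f$ and $\partial=\partial_u,\partial_v$,
$$\mathsf m(r,\partial f/f)=O(\log r+\log\mathsf T(r,f))\tag8$$
outside a set of radii of finite measure.

Fix a sequence $r_j\to\infty$. Let $\mathcal K$ consist of those $f$ for which $\mathsf T(tr_j,f)=O(r_j)$ for every $0<t<2$. By the facts above, $\mathcal K$ is a differential field. Let $B$ be the unit ball.

**Lemma 9.** *Let $\mathcal K_0\subset\mathcal K$ be a countable differential subfield. After passing to a subsequence of $r_j$, the following holds for every nonzero $f\in\mathcal K_0$.*

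*i) The functions $r_j^{-1}\log|f(r_jx)|$ converge in $L^1(B)$ and almost everywhere to a function $[f]$.*

*ii) For almost every $x$, the sequence $(\partial f/f)(r_jx)$ has a finite limit. This limit is zero if $[f](x)=0$.*

*iii) For almost every $x$, if $f(r_jx)$ is bounded, then $(\partial f)(r_jx)\to0$.*

**Proof.** The functions $\phi_j=r_j^{-1}\log|f(r_jx)|$ are bounded in $L^1(\frac32B)$, since $\mathsf m(r,f)+\mathsf m(r,1/f)\le2\mathsf T(r,f)+O(1)$. The total variation of the Laplacian of $\phi_j$ on $\frac32B$ is a constant times $r_j^{-3}$ times the area of the zeros and poles of $f$ in $\frac32r_jB$. It is bounded because $\mathsf T(\frac74r_j,f)=O(r_j)$.

Write $\phi_j$ as a Newton potential plus a harmonic function. This shows that the sequence is precompact in $W^{1,1}(B)$. A diagonal subsequence converges in this space, and almost everywhere together with the gradients, for all $f$ at once.

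Now $(\partial f/f)(r_jx)=2\partial\phi_j(x)$, and the gradient of a Sobolev function vanishes almost everywhere on its zero set. This proves i) and ii).

If $f(r_jx)$ is bounded, then either $[f](x)=0$, or $[f](x)<0$ and $f(r_jx)\to0$. In both cases iii) follows from ii). $\square$

## 6. The converse theorem

Below $\omega$ denotes an $n$-th root of unity. A *vacuum* is a tuple $(c_k)$ all of whose members equal the same scalar $\omega$. The substitution $g_k(u,v)\mapsto\omega^kg_k(\omega u,v)$ preserves (1).

**Proposition 10.** *Let $g$ be a balanced solution with finitely many singular characteristic lines, and let the entries of $b$ and $c$ lie in $\mathcal K$. Suppose that for almost every $x\in B$ the distance from $c(r_jx)$ to the set of vacua tends to zero. Then $g_k(u,v)=\omega^k\tilde g_k(\omega u,v)$ for some $\omega$ and some multisoliton $\tilde g$. If $c(r_jx)\to1$ almost everywhere, one can take $\omega=1$.*

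**Proof.** Apply Lemma 9 to the differential field generated over $\mathbb Q$ by the entries of $b$ and $c$. Limits below are taken at the points $r_jx$, with $x$ outside a null set.

*Step 1: $b$ is exponentially small.* If $b=0$, then $\mathcal L=\Lambda$, and Steps 1 and 2 are not needed. By (1) and (2),
$$\partial_v\partial_ub_k=b_kc_k-c_kb_{k-1}-b_{k+1}c_{k+1}+c_{k+1}b_k .$$
At a vacuum the right side is $\omega(2b_k-b_{k-1}-b_{k+1})$. This operator is injective on periodic sequences with zero sum. So for large $j$,
$$|b|\le C\,|\partial_v\partial_ub|.\tag9$$
Since $c$ is bounded, Lemma 9 shows that all its derivatives tend to zero. By (1) and (9), $b\to0$. Hence all derivatives of $b$ tend to zero as well.

Let $h$ be the maximum of $[f]$ over the nonzero entries $f$ of $b$. Then $h\le0$. Suppose that $h(x)=0$. An entry with $[f](x)<0$ satisfies $\partial_v\partial_uf=O(|f|)=o(|b|)$. An entry with $[f](x)=0$ satisfies $\partial_v\partial_uf=O(|\partial_uf|)=o(|f|)$. This contradicts (9). So $h<0$ almost everywhere, and its mean $\bar h$ over $B$ is negative.

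*Step 2: the ranks of $\mathcal H_s$ are bounded.* Let $\Delta$ be the minor of size $m$ from Proposition 8. By Lemma 9, $[\partial f]\le[f]$. By Lemma 4, every nonzero entry $f$ of $\mathcal H_s$ therefore has $[f]\le h$. Hence $[\Delta]\le mh$.

On the other hand,
$$\mathsf N(r,\Delta)\le16n^2d^3\,\mathsf N(r,c)+O(\log r),$$
where the last term accounts for the singular characteristic lines. By Jensen's formula, the mean of $[\Delta]$ over $B$ is at least $-C_0$, where $C_0=16n^2d^3\sup_j\mathsf N(r_j,c)/r_j$. So $m\le C_0/|\bar h|$, and this bound does not depend on $s$.

*Step 3: $\mathcal L$ is rational in $\lambda$.* Fix $i\ge0>i'$ and a position in a $d\times d$ block. By periodicity, the entries of $\mathcal L_{i+na,\,i'-na'}$ in this position form a Hankel matrix in $a,a'\ge0$. It has finite rank, so its entries satisfy a linear recursion. Finitely many such sequences contain all coefficients of negative powers in $\mathcal L$. Hence there is a nonzero polynomial $p(\lambda)$ with scalar meromorphic coefficients such that $p\mathcal L$ is a finite sum.

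These polynomials form an ideal, and by (4) it is stable under $\partial_u$ and $\partial_v$. Its monic generator $p$ therefore has constant coefficients.

*Step 4: comparison with $\mathcal M$.* Let $\hat{\mathcal L}=p^{-1}(p\mathcal L)$, computed in $R_+$. It satisfies (4), and $\hat{\mathcal L}^n=\lambda$. Apply Lemma 3 to $\Omega_+^{-1}\hat{\mathcal L}\Omega_+$ at a regular point. It shows that $\hat{\mathcal L}$ commutes with $\mathcal M$. So $E=\hat{\mathcal L}\mathcal M=\sum E_i\Lambda^i$ satisfies $E^n=1$.

At a regular point, $E$ is a matrix of size $nd$ over $\mathbb C((\lambda))$. Its trace is a sum of $nd$ roots of unity, so it equals its own constant term $\sum_k\operatorname{tr}(E_0)_k$. This is a meromorphic function with finitely many values, hence a constant.

Choose $x$ and a subsequence along which $c\to\omega$. By Step 1 and Lemma 4, $p\mathcal L\to p\Lambda$ and $\mathcal M\to\omega\Lambda^{-1}$ coefficientwise. So the constant is $nd\,\omega$, which forces $E=\omega$.

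Put $\tilde g_k(u,v)=\omega^{-k}g_k(\omega^{-1}u,v)$. By the recursions in Lemma 4, the two series for $\tilde g$ are $\mathcal L(\omega^{-1}u,v)$ and $\omega^{-1}\mathcal M(\omega^{-1}u,v)$. They satisfy the hypothesis of Proposition 5. So $\tilde g$ agrees with a multisoliton near a regular point, and therefore everywhere. $\square$

**Definition 3.** A meromorphic solution is *localized* if it has only finitely many singular characteristic lines and $c_k\to1$ in density. The latter means that, for every $\varepsilon>0$, the proportion of the ball $|x|<r$ on which $|c_k-1|>\varepsilon$ tends to zero as $r\to\infty$.

**Theorem 11.** *A localized solution $g$ with values in $\mathrm{Mat}_d(\mathbb C)$ is a multisoliton if and only if it is balanced and*
$$\liminf_{r\to\infty}\mathsf T(r,g)/r<\infty .$$

**Proof.** A multisoliton is balanced, and its entries are ratios of exponential polynomials. So $\mathsf T(r,g)=O(r)$.

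Conversely, choose $r_j$ with $\mathsf T(2r_j,g)=O(r_j)$. Then the entries of $b$ and $c$ lie in $\mathcal K$, and $c(r_jx)\to1$ in measure on $B$. Pass to a subsequence converging almost everywhere and apply Proposition 10. $\square$

*Remark.* The solutions of [EGR] with generic parameters are localized. Let $\mu$ have distinct eigenvalues $z_j^n$, $j\le Nd$. The scalar columns of $F_k$ may be taken as
$$\sum_\omega y_{j\omega}(\omega z_j)^ke^{\omega z_jv+u/(\omega z_j)},\qquad y_{j\omega}\in\mathbb C^d .$$
For generic $y$ the block Vandermonde matrix $U=(y_{j\omega_j}(\omega_jz_j)^i)_{0\le i<N}$ is invertible for every choice of the $\omega_j$. Consider a ray along which one exponential dominates in each column. There $W_{k+1}W_k^{-1}\to U\operatorname{diag}(\omega_jz_j)U^{-1}$. The limit does not depend on $k$, so $c_k\to1$. Almost every ray from the origin is of this kind, and every characteristic line contains such a ray.

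We do not know whether the condition on characteristic lines can be omitted for $d>1$. For $d=1$ no localization is needed.

## 7. The commutative case

**Theorem 12.** *Let $g$ be any meromorphic solution of (1) with $d=1$. Then*
$$\liminf_{r\to\infty}\mathsf N(r,c)/r<\infty$$
*if and only if*
$$g_k(u,v)=a(v)\,a'(u)\,\omega^k\,\tilde g_k(\omega u,v),\tag{10}$$
*where $a,a'$ are meromorphic, $\omega^n=1$, and $\tilde g$ is a multisoliton.*

**Proof.** If (10) holds, the $c_k$ are ratios of exponential polynomials, so $\mathsf N(r,c)=O(r)$. We prove the converse.

Since $\prod c_k=1$, we have $\min_k|c_k|\le1$, and so
$$|c_k|\le1+\sum_i|c_i-c_{i+1}|.\tag{11}$$
The function $c_k-c_{k+1}=\partial_u\partial_v\log g_k$ has no pole along a characteristic line. By (11), no $c_k$ has a pole there, and hence none has a zero. So all $g_k$ have the same order along each characteristic line.

By (1), $\prod g_k$ is a function of $u$ times a function of $v$. The orders of their zeros and poles are divisible by $n$, so $\prod g_k=(a(v)a'(u))^n$. Dividing by $aa'$, we may assume that $\prod g_k=1$. Then $g$ is balanced and has no singular characteristic lines.

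Now each $b_k$ is a linear combination of the $\partial_v\log c_i$. By (1), (8) and (11),
$$\mathsf m(r,c)=O(\log r+\log^+\mathsf T(r,c))$$
outside a set of finite measure. Since $\mathsf N$ is nondecreasing, there are $r_j\to\infty$ with $\mathsf T(2r_j,c)=O(r_j)$. So $b_k,c_k\in\mathcal K$.

By Lemma 9 ii), along a subsequence $b(r_jx)$ is bounded for almost every $x$. By part iii), $c_k-c_{k+1}=\partial_ub_k\to0$. Together with $\prod c_k=1$, this shows that $c$ approaches the set of vacua. Proposition 10 completes the proof. $\square$

**Corollary 13.** *i) Every scalar solution rational in $u,v$ and finitely many exponentials of linear forms has the form (10).*

*ii) Let $\tau_k\not\equiv0$, $k\in\mathbb Z/n\mathbb Z$, be entire functions of exponential type which satisfy Hirota's equations*
$$\tau_k\,\partial_u\partial_v\tau_k-\partial_u\tau_k\,\partial_v\tau_k=\tau_k^2-\tau_{k+1}\tau_{k-1}.\tag{12}$$
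*Then $g_k=\tau_{k+1}/\tau_k$ is a multisoliton.*

**Proof.** In i) we have $\mathsf T(r,c)=O(r)$. In ii), equation (12) says that $1-c_k=\partial_u(\partial_v\tau_k/\tau_k)$, so $g$ solves (1). Since $\prod g_k=1$, it is balanced and has no singular characteristic lines, as above. Lemma 9, applied to the $\tau_k$, gives $c(r_jx)\to1$. So Proposition 10 applies with $\omega=1$. $\square$

## 8. The number of solitons

Let $g$ be a nonconstant scalar multisoliton. Its *soliton number* is the least $N$ for which a constant multiple of $g$ is an $N$-soliton.

Put $\tau=\det W_0$. On each characteristic line, $\tau$ is up to sign the Wronskian of $N$ linearly independent functions, so it does not vanish identically there. By Proposition 1, the divisor of $\tau$ therefore depends only on $c_0$.

**Theorem 14.** *The soliton number $N$ of $g$ satisfies*
$$N\le\frac{3\pi}{2\sqrt2}\cdot\frac{n-1}{n\sin(\pi/n)}\cdot\lim_{r\to\infty}\frac{\mathsf N(r,1/\tau)}{r}.$$
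*Equality is attained for every $N$ divisible by $n-1$.*

**Proof.** We may assume that $g$ is an $N$-soliton and that the origin is regular. Let $V$ be the span of the $N$ sequences $k\mapsto F_{kj}(0)$. Let $\mathcal E_z$ be the space of sequences of the form (polynomial in $k$)$\,\cdot z^k$. Since $V$ is $\Lambda^n$-invariant, $V=\bigoplus_\zeta V_\zeta$ with $V_\zeta\subset\bigoplus_{z^n=\zeta}\mathcal E_z$. Put $N_\zeta=\dim V_\zeta$.

We claim that $V\cap\mathcal E_z=0$. Otherwise $V$ contains $z^k$, and the operator of Proposition 1 factors as $P=P'(\Lambda-z)$. Then $P'$ solves (3), so $-g/z$ is an $(N-1)$-soliton or a constant. This is a contradiction.

For a set $I$ of $n$-th roots of $\zeta$, let $\rho(I)$ be the dimension of the projection of $V_\zeta$ to $\bigoplus_{z\in I}\mathcal E_z$. The function $\rho$ is submodular, and by the claim $\rho(I)=N_\zeta$ for $|I|=n-1$. Let $\rho_i$ be its average over the $n$ arcs of $i$ consecutive roots. Submodularity for two adjacent arcs gives $\rho_{i+1}+\rho_{i-1}\le2\rho_i$. Hence
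$$\rho_i\ge\frac{i}{n-1}N_\zeta,\qquad0\le i\le n-1.\tag{13}$$

For generic $x$, number the roots of $\zeta$ so that $t_i=\operatorname{Re}(z_iv+u/z_i)$ decreases. Fix one root $z$ and put $y=zv+\bar u/\bar z$. The $t_i$ are the numbers $\operatorname{Re}\omega y$. So $\sum t_i=0$, and each $I_i=\{z_1,\dots,z_i\}$ is an arc.

Choose bases of the $V_\zeta$ in echelon form for this numbering, and expand $\tau$ by columns. The leading components give a Wronskian of independent functions, which is a nonzero polynomial times an exponential. Every other term has an exponent with smaller real part. Thus almost everywhere
$$\frac1r\log|\tau(rx)|\ \to\ \sum_\zeta\Big(\sum_{i<n}(t_i-t_{i+1})\rho(I_i)+t_nN_\zeta\Big).$$
The functions on the left are plurisubharmonic and locally uniformly bounded above, so their spherical means converge too. By Jensen's formula, $\lim\mathsf N(r,1/\tau)/r$ is the mean of the right side over the unit sphere.

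The rotations $(u,v)\mapsto(\omega^{-1}u,\omega v)$ preserve the $t_i$ and rotate the arcs. So in the mean we may replace $\rho(I_i)$ by $\rho_i$. By (13), the term for $\zeta$ is then at least
$$\frac{N_\zeta}{n-1}(t_1+\dots+t_{n-1})=-\frac{N_\zeta}{n-1}\,t_n .$$
On the sphere the argument of $y$ is uniformly distributed and independent of $|y|$. The mean of $|y|$ is $\frac23\sqrt{|z|^2+|z|^{-2}}$, which is at least $\frac{2\sqrt2}{3}$. So the mean of $-t_n$ is at least $\frac{2\sqrt2}{3}\cdot\frac n\pi\sin\frac\pi n$. Summing over $\zeta$ proves the inequality.

For equality, take distinct $\zeta$ on the unit circle, and let each $V_\zeta$ be a generic hyperplane in the span of the $z^k$ with $z^n=\zeta$. Then all estimates above are equalities.

It remains to check that $\dim V$ is the soliton number in this example. Let $P'$ be another monic polynomial solution of (3). By Lemma 3, $P'=P\,C(\Lambda)$, where $C\in R_-$ has constant coefficients. The $n$ polynomials $\sum_i(p_i)_k(0)z^i$ have no common root, because $V$ contains no $z^k$. So $C$ is a polynomial, and the order of $P'$ is at least that of $P$. $\square$

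## 9. Examples

In this section $\omega=e^{2\pi i/n}$.

**Example 1: diagonal $\mu$ does not suffice.** For $n=2$ the functions
$$\tau_k=\sinh 2(u+v)+2(-1)^k(v-u)$$
satisfy (12). They give the familiar double-pole solution of the sine-Gordon equation, which is a multisoliton by Corollary 13. On a generic line $u+v=\mathrm{const}$, the function $g_0$ is a nonconstant rational function of $v$. For diagonal $\mu$ it would be a ratio of exponential sums with constant coefficients, which is impossible.

**Example 2: localization cannot be omitted for $d>1$.** Put
$$g_k=1+\omega^k\chi E_{12},\qquad\chi=\sum_{j\ge0}\frac{(\beta uv)^j}{(j!)^2},\qquad\beta=2-\omega-\omega^{-1},$$
where $E_{12}$ is a matrix unit. Since $\partial_u\partial_v\chi=\beta\chi$, this is a balanced solution. It is regular everywhere, and $\mathsf T(r,g)=O(r)$.

For $u\ne0$, the function $\chi$ is transcendental of order $1/2$ in $v$. By Borel's theorem, distinct exponentials $e^{av}$ are linearly independent over the entire functions of order less than $1$. So $\chi$ is not a ratio of exponential polynomials, and $g$ is not a multisoliton.

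**Example 3: the linear rate in Theorem 12 is optimal.** Let $\varphi(r)>0$ tend to infinity arbitrarily slowly. We construct a scalar solution with $\mathsf T(r,c)=O(r\varphi(r))$ which is not of the form (10).

Let $z_j$ be the logarithm of the $j$-th prime. Put $\ell_j=(\omega-1)z_jv+(\omega^{-1}-1)u/z_j$ and
$$\tau_k=\sum_{J}\ \prod_{j\in J}\varepsilon_j\omega^ke^{\ell_j}\prod_{\substack{i,j\in J\\ i<j}}\frac{(z_i-z_j)^2}{|z_i-\omega z_j|^2},$$
where $J$ runs over finite sets of positive integers.

The sum over $J\subset\{1,\dots,N\}$ is Hirota's formula, and it satisfies (12) by Proposition 1. Indeed, take $F_{kj}$ to be a suitable combination of the functions $z^ke^{zv+u/z}$ for $z=z_j$ and $z=\omega z_j$. By the Vandermonde formula, the sum equals $\det W_k$ divided by its term with all $z=z_j$.

Choose $C_j$ with $|\ell_j(x)|\le C_j|x|$. Choose $R_j\to\infty$ such that $\varphi(r)\ge C_1+\dots+C_j$ for $r\ge R_j$, and put $\varepsilon_j=4^{-j}e^{-C_jR_j}$. The fractions above lie in $(0,1)$. So for $|x|=r$,
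$$\log|\tau_k(x)|\le\sum_j\log(1+\varepsilon_je^{C_jr})\le1+r\varphi(r).$$
Thus the series converges locally uniformly and satisfies (12). The solution $g_k=\tau_{k+1}/\tau_k$ has the required growth.

On the line $u=0$, $v=s/(1-\omega)$, the function $c_0=\tau_1\tau_{-1}/\tau_0^2$ is a Dirichlet series $\sum a_mm^{-s}$, convergent for large $\operatorname{Re}s$. Its coefficient at the $j$-th prime is $(\omega+\omega^{-1}-2)\varepsilon_j\ne0$.

Ostrowski's theorem [O] states that if such a series satisfies an algebraic differential equation, then only finitely many primes divide the indices $m$ with $a_m\ne0$. So $c_0(0,v)$ satisfies no such equation. In particular it is not a ratio of exponential polynomials, and $g$ is not of the form (10).

## References

[E] Eremenko, A., *Meromorphic traveling wave solutions of the Kuramoto–Sivashinsky equation*, J. Math. Phys. Anal. Geom. **2** (2006), 278–286.

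[EGR] Etingof, P., Gelfand, I., and Retakh, V., *Nonabelian integrable systems, quasideterminants, and Marchenko lemma*, Math. Res. Lett. **5** (1998), 1–12; q-alg/9707017.

[GUW] Gesztesy, F., Unterkofler, K., and Weikard, R., *An explicit characterization of Calogero–Moser systems*, nlin/0305057.

[LN] Li, C.X., and Nimmo, J.J.C., *Quasideterminant solutions of a non-Abelian Toda lattice and kink solutions of a matrix sine-Gordon equation*, arXiv:0711.2594.

[M] Marchenko, V.A., *Nonlinear Equations and Operator Algebras*, Reidel, Dordrecht, 1988.

[NR1] Nirov, Kh.S., and Razumov, A.V., *Abelian Toda solitons revisited*, arXiv:0802.0593.

[NR2] Nirov, Kh.S., and Razumov, A.V., *Solving non-abelian loop Toda equations*, arXiv:0809.3944.

[NW] Noguchi, J., and Winkelmann, J., *Nevanlinna Theory in Several Complex Variables and Diophantine Approximation*, Springer, 2014.

[O] Ostrowski, A., *Über Dirichletsche Reihen und algebraische Differentialgleichungen*, Math. Z. **8** (1920), 241–298.

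[PS] Pinkall, U., and Sterling, I., *On the classification of constant mean curvature tori*, Ann. of Math. **130** (1989), 407–451.

[SW] Segal, G., and Wilson, G., *Loop groups and equations of KdV type*, Publ. Math. IHÉS **61** (1985), 5–65.

[UT] Ueno, K., and Takasaki, K., *Toda lattice hierarchy*, Adv. Stud. Pure Math. **4** (1984), 1–95.

[V] Vitter, A., *The lemma of the logarithmic derivative in several complex variables*, Duke Math. J. **44** (1977), 89–104.

[W] Weikard, R., *On rational and periodic solutions of stationary KdV equations*, Doc. Math. **4** (1999), 109–126.

[ZC] Zhu, Z., and Caldi, D.G., *Multi-soliton solutions of affine Toda models*, hep-th/9307175.

[ZLS] Zhang, J.-Y., Li, S.-H., and Shen, S.-F., *A twisted Marchenko lemma and applications*, arXiv:2610.28233.
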